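\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Cl}{\operatorname{Cl}_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Int}{\operatorname{int}}

\title{A formula for pro-$p$ closures in surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dang and Wu proved that the pro-$p$ closure of a finitely generated subgroup of a closed orientable surface group is computable. We give a short elementary proof by writing down a generating set: it consists of the words $uv^{-1}$, with $u,v$ prefixes of the given generators, that lie in one explicit subgroup of finite index. As a complement, we show that the closure can be computed in polynomial time.
\end{abstract}

\maketitle

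\section{Introduction}

Let $p$ be a prime, let $g\ge 2$, and let
\[
\Gamma=\langle a_1,b_1,\dots,a_g,b_g\mid [a_1,b_1]\cdots[a_g,b_g]\rangle .
\]
The \emph{pro-$p$ closure} $\Cl(H)$ of a subgroup $H\le\Gamma$ is the set of $c\in\Gamma$ such that $f(c)\in f(H)$ for every homomorphism $f$ from $\Gamma$ to a finite $p$-group.

Throughout, $H$ is generated by given words $w_1,\dots,w_m$ in the letters $a_k^{\pm1},b_k^{\pm1}$. Let $P$ be the set of all prefixes of these words, including the empty word and the $w_j$ themselves, and let $n=|P|$. For a group $G$ write $\Phi(G)=[G,G]G^p$. Define a descending chain of subgroups containing $H$ by
\[
K_0=\Gamma,\qquad K_{i+1}=H\,\Phi(K_i).
\]

\begin{theorem}\label{main}
We have
\[
\Cl(H)=\bigl\langle\, uv^{-1} \;:\; u,v\in P,\ uv^{-1}\in K_{2n}\,\bigr\rangle ,
\]
and there is an algorithm that computes this finite set of generating words from $p$, $g$ and $w_1,\dots,w_m$.
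\end{theorem}

\subsection*{Previous results}
For free groups, Ribes and Zalesskii \cite{RZ} showed that the pro-$p$ closure of a finitely generated subgroup is finitely generated and computable. Margolis, Sapir and Weil \cite{MSW} computed it in polynomial time, as a quotient of the Stallings graph.

For surface groups, computability is the main theorem of Dang and Wu \cite{DW}, and theirs is the only proof I know of. They descend the chain $K_i$ until it stabilises or its index exceeds a bound coming from the core surfaces and the growing process of Magee and Puder (see \cite{MP} and \cite[\S5.1]{DW}). In the second case they cut a covering surface along a curve to obtain a free subgroup containing $H$. Using explicit retractions and the fact that surface groups are residually $p$, they show that this subgroup is closed and inherits its own pro-$p$ topology. (That step also follows from work of Wilkes \cite[\S3]{W}.) Finally they compute a basis of the free subgroup and run the free-group algorithm in it.

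\subsection*{What is new}
The new contributions are the formula in Theorem~\ref{main}, its proof, and a polynomial time bound (Theorem~\ref{poly}). Theorem~\ref{main} contains the theorem of Dang and Wu in full. Its proof, in Sections 2 and 3, uses only covering spaces, elementary homology, the classification of compact surfaces, and the fact that a proper subgroup of a finite $p$-group lies in a normal subgroup of index $p$.

In particular, the proof needs no core surfaces, growing process, retractions, comparison of topologies, or solution of the word problem. It does not use the free-group case, and it treats closures of finite and infinite index together. Nor does it assume that $\Gamma$ is residually $p$: this is the case $n=1$ of the formula. The time bound, in Section 4, is a complement and is not needed for Theorem~\ref{main}.

\subsection*{Sources of ideas}
The chain $K_i$ is the one used in \cite{DW}. Following the image of a fixed finite graph along such a chain is the method of \cite{MSW}. It is also close to the removal of self-intersections of a curve in a tower of covers \cite{He,MaP}. Realising subgroups by subsurfaces of finite covers goes back to Scott \cite{S}. The cover in Lemma~\ref{cover} is a familiar construction; compare \cite[Lemma~23]{K} and \cite[\S7]{BB}. No result of these papers is used below.

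\section{Two lemmas on surfaces}

Homology has coefficients in $\Fp$, so that $H_1(X)=\pi_1X/\Phi(\pi_1X)$ for a connected complex $X$. Graphs and subsurfaces are piecewise linear. If $N$ is a compact subsurface of the interior of a compact surface $S$, the \emph{pieces outside $N$} are the components of $S\setminus\Int N$.

\begin{lemma}\label{cover}
Let $S$ be a closed connected orientable surface, and let $M\subseteq S$ be a compact connected subsurface such that no piece outside $M$ is a disc. Then there are a connected regular cover $S'\to S$ of degree $1$ or $p$ and a lift $M\to S'$ of the inclusion such that $H_1(M)\to H_1(S')$ is injective.
\end{lemma}

\begin{proof}
If $M=S$, take $S'=S$. Otherwise choose an oriented simple closed curve $\alpha_Z$ in the interior of each piece $Z$, as follows. If $Z$ has at least two boundary circles, take $\alpha_Z$ parallel to one of them. If $Z$ has only one, then it has positive genus, and we take $\alpha_Z$ nonseparating in $Z$. In both cases every component of $Z\setminus\alpha_Z$ contains a circle of $\partial M$. Hence the surface $T$ obtained by cutting $S$ along all the $\alpha_Z$ is connected.

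Take copies $T_k$ of $T$, for $k\in\mathbb Z/p$. For all $Z$ and $k$, glue the left side of $\alpha_Z$ in $T_k$ to its right side in $T_{k+1}$. This gives a connected regular cover $S'\to S$ of degree $p$. Identify $M$ with its copy in $T_0$. The union $T_1\cup\dots\cup T_{p-1}$ is connected, and every component of $T_0\setminus M$ is glued to it along a copy of some $\alpha_Z$. So $R=S'\setminus\Int M$ is connected.

Consequently $H_2(S',M)\cong H_2(R,\partial R)\cong\Fp$ is generated by the image of the fundamental class of $S'$. In the exact sequence
\[
H_2(S')\to H_2(S',M)\to H_1(M)\to H_1(S')
\]
the first map is therefore onto, so the last is injective.
\end{proof}

\begin{lemma}\label{onto}
Let $Y$ be a finite connected graph in the interior of a compact connected orientable surface $M$. If $H_1(Y)\to H_1(M)$ is onto, then so is $\pi_1Y\to\pi_1M$.
\end{lemma}

\begin{proof}
Let $N\subseteq\Int M$ be a regular neighbourhood of $Y$. The hypothesis gives $H_1(M,N)=0$. By excision, $H_1(Z,Z\cap N)=0$ for every piece $Z$ outside $N$. Thus $Z\cap N$ is a single circle, and this circle spans $H_1(Z)$. As $Z$ is orientable and $\dim H_1(Z)\le1$, it is a disc or an annulus. So $M$ is obtained from $N$ by attaching discs and collars.
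\end{proof}

\section{Proof of Theorem \ref{main}}

By induction, the iterate $\Phi^i(\Gamma)$ is a finitely generated characteristic subgroup of $p$-power index in $\Gamma$, and it lies in $K_i$. Hence $K_i$ has finite index, and
\begin{equation}\label{inK}
\Cl(H)\le H\,\Phi^i(\Gamma)\le K_i\qquad\text{for all } i.
\end{equation}

\subsection*{Graphs traced by words}
Let $\Sigma$ be the closed orientable surface of genus $g$ with its standard cell structure: one vertex, $2g$ labelled edges and one $2$-cell. For a finite-index subgroup $K\le\Gamma$ containing $H$, let $\Sigma_K$ be the corresponding based cover. Its vertices are the right cosets of $K$. We regard a word $u$ as the path in $\Sigma_K$ that starts at the base vertex and reads $u$. This path ends at $Ku$, so the $w_j$ are loops.

Let $Q\supseteq P$ be a finite set of words closed under taking prefixes. Define:
\begin{itemize}
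\item $Y(K,Q)\subseteq\Sigma_K$, the connected graph formed by the paths $u\in Q$;
\item $M(K,Q)\subseteq\Sigma_K$, the union of a regular neighbourhood of $Y(K,Q)$ with all pieces outside that neighbourhood which are discs;
\item $L(K,Q)=\langle uv^{-1} : u,v\in Q,\ uv^{-1}\in K\rangle$, so that $H\le L(K,Q)\le K$.
\end{itemize}

\emph{The groups $\pi_1Y(K,Q)$ and $\pi_1M(K,Q)$ both have image $L(K,Q)$ in $\Gamma$.} Indeed, attaching discs does not change the image, and each generator $uv^{-1}$ is a loop in $Y(K,Q)$. Conversely, choose for each vertex $x$ of $Y(K,Q)$ a word $u_x\in Q$ ending at $x$, with the empty word for the base vertex. Each edge, suitably oriented, is labelled by a letter $a$ and runs from $x=Ku$ to $y=Kua$, where $u,ua\in Q$. Then
\[
u_x\,a\,u_y^{-1}=(u_xu^{-1})\bigl((ua)u_y^{-1}\bigr)\in L(K,Q),
\]
and the label of any based loop is a product of such elements and their inverses.

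\begin{proposition}\label{key}\leavevmode
\begin{enumerate}
\item[(a)] If $L(K_i,Q)\le K_{i+2}$, then the loops $w_j$ span $H_1(M(K_i,Q))$.
\item[(b)] If the loops $w_j$ span $H_1(M(K,Q))$, then $L(K,Q)=L(K,P)\le\Cl(H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $M=M(K_i,Q)$ and $L=L(K_i,Q)$. Apply Lemma~\ref{cover} to $M\subseteq\Sigma_{K_i}$, and let $K'=\pi_1S'$, based at the lifted base vertex of $M$. Then $K'$ contains $L$, hence $H$. It is normal of index $1$ or $p$ in $K_i$, so it also contains $\Phi(K_i)$. Thus $K_{i+1}\le K'$, and
\[
H\le L\le K_{i+2}=H\,\Phi(K_{i+1})\le H\,\Phi(K').
\]
So $L$ and $H$ have the same image in $K'/\Phi(K')=H_1(S')$. In other words, $H_1(M)$ and its subspace spanned by the $w_j$ have the same image in $H_1(S')$. Since $H_1(M)\to H_1(S')$ is injective, they are equal.

(b) Put $M=M(K,Q)$ and $L=L(K,Q)$. The loops $w_j$ lie in $Y(K,P)$, so $\pi_1Y(K,P)\to\pi_1M$ is onto by Lemma~\ref{onto}. Hence $L=L(K,P)$.

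By hypothesis, $\pi_1M$ is generated by the $w_j$ together with $\Phi(\pi_1M)$. Mapping to $\Gamma$ gives $L=H\,\Phi(L)$. If $f$ maps $\Gamma$ to a finite $p$-group, then $f(L)=f(H)\,\Phi(f(L))$, so $f(H)$ lies in no normal subgroup of index $p$ of $f(L)$. Therefore $f(H)=f(L)$, and $L\le\Cl(H)$.
\end{proof}

\subsection*{The formula}
The group $L(K_i,Q)$ is determined by the partition of $Q$ according to right cosets of $K_i$. As $i$ grows, the partition becomes finer and the group decreases. The number of blocks is between $1$ and $|Q|$. So the partitions at steps $i$ and $i+2$ coincide for some $i\le 2|Q|$, and also for all large $i$. Whenever they coincide we have $L(K_i,Q)=L(K_{i+2},Q)\le K_{i+2}$, and Proposition~\ref{key} gives
\begin{equation}\label{stable}
L(K_i,Q)=L(K_i,P)\le\Cl(H).
\end{equation}

First take $Q=P$. Then \eqref{stable} holds for some $i\le2n$, so $L(K_{2n},P)\le\Cl(H)$.

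Conversely, let $c$ be a word representing an element of $\Cl(H)$, and let $Q$ consist of $P$ and all prefixes of $c$. By \eqref{inK}, $c\in K_i$, and hence $c\in L(K_i,Q)$, for all $i$. By \eqref{stable}, $c\in L(K_i,P)$ for all large $i$. Since these groups decrease,
\begin{equation}\label{upper}
\Cl(H)\le L(K_i,P)\qquad\text{for all } i.
\end{equation}
Thus $\Cl(H)=L(K_{2n},P)$, which is the formula.

\subsection*{The algorithm}
Construct the finite labelled complexes $\Sigma_{K_0},\dots,\Sigma_{K_{2n}}$ in turn, as follows. Given $\Sigma_{K_i}$, let $V$ be its space of cellular $1$-chains over $\Fp$, modulo the edges of a spanning tree, the boundaries of the $2$-cells, and the loops $w_j$. Sending a loop to its class identifies $K_i/K_{i+1}$ with $V$. So $\Sigma_{K_{i+1}}$ has a vertex $(x,t)$ for each vertex $x$ of $\Sigma_{K_i}$ and each $t\in V$. Each edge $e$ from $x$ to $y$ gives edges with the same label from $(x,t)$ to $(y,t+[e])$, and a $2$-cell is attached along the relator at each vertex.

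Finally, output $uv^{-1}$ for all $u,v\in P$ that end at the same vertex of $\Sigma_{K_{2n}}$. This completes the proof of Theorem~\ref{main}. \qed

\section{Complement: polynomial time}

The covers $\Sigma_{K_i}$ can be very large, but each graph $Y(K,P)$ has at most $n$ vertices and fewer than $n$ edges. As in \cite{MSW}, it is enough to store these graphs. In this section only, we use two further classical facts. Dehn's algorithm solves the word problem of $\Gamma$ in polynomial time \cite[Chapter~V]{LS}, and a null-homotopic simple closed curve in a surface bounds a disc \cite[Theorem~1.7]{E}.

\begin{theorem}\label{poly}
A generating set of $\Cl(H)$ can be computed in time polynomial in $g$, $\log p$ and the length of the input $w_1,\dots,w_m$.
\end{theorem}

\begin{proof}
Test whether $H=1$. If so, then $\Cl(H)=1$, by Theorem~\ref{main} applied to the empty word. Assume now that $H\ne1$.

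Call a subgroup $K\le\Gamma$ \emph{admissible} if it contains some $K_i$. For such $K$ we have $\Cl(H)\le L(K,P)$ by \eqref{upper}. The algorithm stores the based labelled graph $Y=Y(K,P)$ for an admissible $K$, but not $K$ itself. It starts with $K=\Gamma$ and repeats the following steps, in which $M=M(K,P)$.

\emph{Step 1: compute $H_1(M)$.} The cyclic order of the edge ends at each vertex of $Y$ is inherited from $\Sigma$, so it is determined by the labels. Hence we can trace the boundary circles of a regular neighbourhood $N$ of $Y$ as closed paths in $Y$, of total length less than $2n$. Such a circle bounds a disc piece outside $N$ if and only if its label is trivial in $\Gamma$. Indeed, if the label is trivial, the circle bounds a disc in $\Sigma_K$, and this disc cannot contain $N$ because $H\neq1$. The converse is clear. Find these circles by Dehn's algorithm. Then $H_1(M)$ is the quotient of $H_1(Y)$ by their classes.

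\emph{Step 2: test.} If the $w_j$ span $H_1(M)$, output the words $uv^{-1}$ with $u,v\in P$ ending at the same vertex of $Y$, and stop. They generate $L(K,P)$, which equals $\Cl(H)$ by Proposition~\ref{key}(b) and admissibility.

\emph{Step 3: refine.} Otherwise find a nonzero linear map $\varphi\colon H_1(M)\to\Fp$ killing all the $w_j$, and represent it by a $1$-cochain on $Y$. This cochain defines a $p$-fold cover $\widetilde Y\to Y$ with vertices $(x,t)$, $t\in\Fp$. Replace $Y$ by the union of the based loops $w_j$ in $\widetilde Y$. To find this union one only sums the cochain along the $w_j$; the rest of $\widetilde Y$ is not constructed.

We check that the new graph is $Y(K'',P)$ for an admissible $K''\le K$, and that it has more vertices than $Y$. Apply Lemma~\ref{cover} to $M\subseteq\Sigma_K$, and put $K'=\pi_1S'$. Since $H_1(M)\to H_1(S')$ is injective, $\varphi$ extends to $H_1(S')$, giving a homomorphism $K'\to\Fp$ that kills $H$. Let $K''$ be its kernel. If $K\ge K_i$, then
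\[
K'\ge H\,\Phi(K)\ge K_{i+1}\qquad\text{and}\qquad K''\ge H\,\Phi(K')\ge K_{i+2},
\]
so $K''$ is admissible. The preimage in $\Sigma_{K''}$ of the lifted copy of $Y$ in $S'$ is $\widetilde Y$, so the new graph is $Y(K'',P)$. As $\varphi\ne0$, the group $L(K,P)$ is not contained in $K''$. Hence some $u,v\in P$ have $Ku=Kv$ but $K''u\ne K''v$, and the number of vertices increases.

There are therefore at most $n$ rounds. Each consists of tracing paths, Dehn's algorithm and linear algebra over $\Fp$, on data of polynomial size.
\end{proof}

\end{document}
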